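# A counterexample to Kawauchi's conjecture on cable Γ-polynomials, and the independence of large $N$ knot amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawauchi conjectured that the zeroth coefficient HOMFLYPT polynomials of all cables of a knot determine its HOMFLYPT and Kauffman polynomials. We disprove both assertions. We construct a knot with nontrivial Jones polynomial such that each of its satellites has the same zeroth coefficient polynomial as the corresponding satellite of the unknot. More generally, we show that no term after the first in the topological expansion of the colored HOMFLYPT polynomial is determined by the preceding terms.

## 1. Introduction

Let $H$ be the framed HOMFLYPT invariant. It satisfies $H(L_+)-H(L_-)=zH(L_0)$, a positive curl multiplies it by $a$, and the unknot $U$ has $H(U)=(a-a^{-1})/z$. The HOMFLYPT polynomial of an $m$-component link of writhe $w$ is
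$$P(L)=a^{-w}H(L)/H(U)=z^{1-m}\sum_{i\ge0}\gamma_i(L)\,z^{2i},\qquad \gamma_i(L)\in\mathbb Z[a^{\pm1}].$$
Up to normalization, $\Gamma=\gamma_0$ is the *Γ-polynomial*.

A *pattern* $\Pi$ is a framed oriented link in a solid torus, and $\Pi(K)$ is the corresponding satellite of the zero-framed knot $K$. Write $\Gamma_{p/q}(K)$ for the Γ-polynomial of the $(p,q)$-cable of $K$. The following conjecture is recorded by Takioka [T1].

**Kawauchi's conjecture.** *If $\Gamma_{p/q}(K)=\Gamma_{p/q}(K')$ for all coprime $p>0$ and $q$, then $K$ and $K'$ have the same HOMFLYPT polynomial and the same Kauffman polynomial.*

To our knowledge, the best previous results are these.

- Kawauchi [Ka] showed that finitely many of the $\gamma_i(K)$ do not detect the unknot. This does not control all cables.
- Takioka [T2] found infinitely many knots with the same $\Gamma$, $\gamma_1$ and $\Gamma_{2/1}$ as the unknot.
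- Takioka [T3] for $p\le3$, and Ito [I] for all $p$, proved that $\Gamma_{p/q}$ is invariant under mutation. This is consistent with the conjecture, since mutants share both polynomials.

**Theorem A.** *There is a knot $K$ with Jones polynomial $V(K)\ne1$ such that $\Gamma(\Pi(K))=\Gamma(\Pi(U))$ for every pattern $\Pi$.*

The Jones polynomial is a specialization of both the HOMFLYPT and Kauffman polynomials, so both parts of the conjecture fail.

In fact they fail at every knot $J$. A satellite of $J\#K$ is a satellite of $K$. Hence the knots $J,\ J\#K,\ J\#K\#K,\dots$ have the same Γ-polynomials on all satellites, while their Jones polynomials are pairwise distinct.

### All genera

For an $m$-component link put
$$H^c(L)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}H(L_B)=\sum_{h\ge0}F_h(L)\,z^{2h-2+m}.$$
Here $\pi$ runs over the partitions of the set of components, and $L_B$ is the sublink indexed by $B$. Lemma 1 justifies the form of the expansion. Let $K^{(n)}$ be the zero-framed $n$-parallel of $K$.

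**Theorem B.** *Let $g\ge0$, $n\ge1$ and $(g,n)\neq(0,1)$. There is a knot $K=K_{g,n}$ with the following properties.*

1. *For every $m$-component pattern $\Pi$, we have $F_h(\Pi(K))=F_h(\Pi(U))$ whenever $h<g$ or $2h+m<2g+n$.*
2. *For every pattern $\Pi$ and all $i<g$, we have $\gamma_i(\Pi(K))=\gamma_i(\Pi(U))$.*
3. *$F_g(K^{(n)})\ne F_g(U^{(n)})$. For $n=1$ this says $\gamma_g(K)\neq0$.*

The colored HOMFLYPT polynomials of a knot are encoded by its connected large $N$ amplitudes $W_{g,n}$, of genus $g$ with $n$ boundaries (see §7). Aganagic and Vafa [AV] argued that the mirror curve obtained from $W_{0,1}$ distinguishes knots at least as well as knot homologies do. Gu, Jockers, Klemm and Soroush [GJKS] proposed a topological recursion computing all $W_{g,n}$ from a spectral curve and $W_{0,2}$, and expected it to apply to general knots. Hock and Shadrin [HS] recently proved a version of it for torus knots.

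**Corollary C.** *For every $(g,n)\ne(0,1)$, the amplitude $W_{g,n}$ of a knot is not determined by the collection of all its amplitudes $W_{h,m}$ with $h<g$ or $2h+m<2g+n$.*

Thus no recursion whose input is determined by $W_{0,1}$ and $W_{0,2}$ is valid for all knots. It must already fail for $W_{0,3}$ and for $W_{1,1}$.

### Method

We start from the way Kotorii and Yasuhara [KY], following Meilhan and Yasuhara [MY], extract Milnor invariants from $\Gamma$. They use two principles. Non-planar tree claspers are invisible to $\Gamma$. Taking logarithms and comparing sublinks isolates the terms that involve every component.

Non-planarity of a tree depends on the order of its leaves, which cabling can change. We therefore use graphs that are non-planar as abstract graphs, and apply the second principle separately at every vertex. This controls the Kontsevich integral in all degrees: every nonconstant term contains an *emulator* of the original graph. Euler's formula then bounds the genus of every term.

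The construction is a version of Goussarov–Habiro clasper surgery [H1], written with Habiro's bottom tangles [H2]. Related gluing formulas appear in [GR, HM]. Emulators are due to Fellows, and the Euler obstruction to planar ones is standard; see [Hl].

## 2. The Kontsevich integral

Jacobi diagrams are taken modulo the AS, IHX and STU relations. Their legs either lie on an oriented 1-manifold, the *skeleton*, or carry labels. The degree is half the number of vertices. A *strut* is a single edge, and a *tripod* is the tree with three legs.

Let $Z$ be the framed Kontsevich integral built from an even associator. We use the following standard facts.

**(K1)** [LM2] $Z$ is an invariant of framed oriented tangles with bracketed endpoints, and respects composition and tensor product. $Z(T)$ is a group-like series of chord diagrams whose constant term is the bare skeleton. Cups and caps have value $\nu^{1/2}$, where $\nu=Z(U)$. This factor slides freely along its component.

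**(K2)** [LM3] $Z$ commutes with deleting, reversing and doubling any component. On diagrams, deletion kills every diagram with a leg on that component. Reversal gives a sign $-1$ for each such leg. Doubling sums over all lifts of these legs.

**(K3)** [BN, BGRT] Let $\sigma$ average over all ways to order the legs with a given label along an interval. It is an isomorphism of coalgebras, also in the presence of other labels and intervals. A group-like series of labelled diagrams equals $\exp\Lambda$ with respect to disjoint union, where $\Lambda$ is a series of connected diagrams.

**(K4)** [BN, LM1, CDM] Let $E$ be a diagram on circles. A *state* $s$ is a choice of cyclic order at each trivalent vertex off the skeleton. Its sign is $(-1)^r$, where $r$ counts the vertices at which it differs from the given order.

Thicken $E$ and its skeleton according to $s$, and cap off the $f(s)$ boundary circles other than the skeleton. This gives an oriented surface $\Sigma_s$ containing $E$, whose oriented boundary is the skeleton. It satisfies $f(s)-\chi(\Sigma_s)=\deg E$. Put
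$$\mathcal W(E)=\sum_s \operatorname{sign}(s)\,t^{f(s)}\hbar^{-\chi(\Sigma_s)}.$$
This is $\hbar^{\deg E}$ times the $\mathfrak{gl}_N$ weight system, with $t=N\hbar$. Then
$$H(L)=\mathcal W(Z(L))\qquad\text{for } a=e^{t/2},\quad z=e^{\hbar/2}-e^{-\hbar/2}.$$
Likewise, the $\mathfrak{sl}_2$ weight system in the two-dimensional representation gives the unreduced Jones polynomial.

Let $Z^c(L)$ be the part of $Z(L)$ formed by diagrams that are connected when the skeleton is included. The relations preserve this property.

**Lemma 1.** *$H^c(L)=\mathcal W(Z^c(L))$. In particular, $H^c(L)\in z^{m-2}\mathbb Z[a^{\pm1},z^2]$.*

*Proof.* By (K1) and (K3), $Z(L)$ is the closure of $\sigma(\exp\sum_S\Lambda_S)$, where $\Lambda_S$ consists of connected diagrams whose set of labels is exactly $S$. By (K2), $Z(L_B)$ is obtained by keeping only the $S\subset B$.

Each diagram partitions the circles according to its connected components. The terms that give a partition $\pi$ form the disjoint product of the $Z^c(L_B)$ for $B\in\pi$. Hence
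$$H(L)=\sum_\pi\prod_{B\in\pi}\mathcal W(Z^c(L_B)),\tag{1}$$
and Möbius inversion gives the first claim. The second follows because $H(L)\in z^{-m}\mathbb Z[a^{\pm1},z^2]$, and a connected surface with $m$ boundary circles has $-\chi\ge m-2$. ∎

"Setting $x=0$" will mean killing all diagrams with a leg labelled $x$.

**Lemma 2.** *Suppose $\exp\Lambda$ becomes $1$ when any one label is set to $0$. Then $\Lambda$ is a series of diagrams each of which carries every label.*

*Proof.* Setting $x=0$ is an algebra homomorphism, so it sends $\Lambda$ to $0$. The space of labelled diagrams is multigraded by the numbers of legs with each label, and the claim follows. ∎

## 3. A knot associated with a diagram

A *bottom tangle* is a framed tangle of arcs, each running from left to right between two adjacent bottom endpoints that are bracketed together. For a bottom tangle $T$, remove one factor $\nu^{1/2}$ from each arc of $Z(T)$ and apply $\sigma^{-1}$. Call the result $\zeta(T)$. Its legs are labelled by the arcs. The trivial bottom tangle has $\zeta=1$.

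### Three operations

**Clasp.** Let $C$ be the two-arc bottom tangle formed by two flat caps clasped once. Deleting either arc leaves a trivial tangle. By Lemma 2,
$$\zeta(C)=\exp\Lambda_C,$$
where every term of $\Lambda_C$ is connected and carries both labels. The only term without trivalent vertices is the strut, whose coefficient is the linking number $\pm1$.

**Permutation.** Take a bracketed braid $\beta$, replace each strand by two antiparallel strands, and attach the result below $T$. This gives a bottom tangle $\beta T$. In this way the arcs can be reordered and rebracketed arbitrarily.

**Lemma 3.** *$\zeta(\beta T)-\zeta(T)$ is a series of diagrams obtained from terms of $\zeta(T)$ by adding one or more chords with ends in the interiors of edges.*

*Proof.* By (K2), the integral of the doubled braid is the antiparallel double of $Z(\beta)$. Process the chord ends from top to bottom. An end below the arc $x$ contributes the difference between placing it at one extremity of $x$ and placing it at the other. By STU, this difference is the sum of all ways to attach it to the edge of a leg on $x$. The sum is zero if there is no such leg. This operation commutes with $\sigma$ and with multiplication by $\nu^{1/2}$. ∎

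**Commutator.** Let $x,y$ be adjacent arcs of $T$, bracketed together. Thicken them to bands along their framings. Extend the four feet downward, passing the second flat over the third, so that they arrive in the order $x,y,x,y$. Attach them to the top of a flat rectangle.

The boundary of this genus one surface, minus the bottom of the rectangle, is a new arc $u$ with the surface framing. Let $T'$ be the result of replacing $x,y$ by $u$. Thus $T'$ is obtained by doubling $x$ and $y$ antiparallelly and attaching a fixed tangle $R$ below them.

**Lemma 4.** *There is a series $\Lambda_Y$ of connected diagrams with labels $x^*,y^*,u$, independent of $T$, such that*
$$\zeta(T')=\langle\exp\Lambda_Y,\ \zeta(T)\rangle .$$
*The bracket sums over all bijective gluings of the $x^*$-legs to the $x$-legs and of the $y^*$-legs to the $y$-legs. Every term of $\Lambda_Y$ carries all three labels, and the tripod has coefficient $\pm1$.*

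*Proof.* Let $e^{x^*}$ be the sum over $k$ of $1/k!$ times $k$ struts joining the arc $x$ to free ends labelled $x^*$. Define $e^{y^*}$ similarly. Gluing with these series is exactly the map $\sigma$ for the labels $x$ and $y$.

Let $\Delta$ denote antiparallel doubling, and set
$$\Xi=\nu^{-1/2}\,Z(R)\circ\Big(\Delta(\nu^{1/2}e^{x^*})\otimes\Delta(\nu^{1/2}e^{y^*})\Big).$$
This is a group-like series on the arc $u$, so $\sigma^{-1}\Xi=\exp\Lambda_Y$ with $\Lambda_Y$ a series of connected diagrams. Gluing free legs commutes with operations on the skeleton. So (K1) and (K2) give the stated formula.

Set $x^*=0$. By (K2), the first tensor factor becomes the integral of a doubled flat cap. Together with the rectangle, this band forms a flat annulus, and one foot of $y$ is attached to its inner boundary. Shrink that boundary across the hole. This shows that $R$ with the doubled cap attached is isotopic, as a framed tangle, to a cup on one foot of $y$ beside two vertical strands on the other foot.

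A cup at one end of an antiparallel double kills every diagram with a leg on $y$, because the two lifts of the leg nearest the cup cancel. Only the empty diagram survives, so $\Xi|_{x^*=0}=\nu^{-1/2}\nu^{1/2}=1$. In the same way, $\Xi|_{y^*=0}=1$.

Every nonempty term of $\Xi$ has a leg on $u$, so setting $u=0$ also gives $1$. By Lemma 2, every term of $\Lambda_Y$ carries all three labels.

Finally, the degree two part of $\Xi$ with one $x^*$-leg and one $y^*$-leg comes only from the two exponentials. The arc $u$ traverses the bands in the order $x\,y^{-1}x^{-1}y$. So this part is $\pm(x^*y^*-y^*x^*)$, which by STU is a tripod with coefficient $\pm1$. ∎

### The construction

Let $D$ be a Jacobi diagram on an interval whose uni-trivalent graph is connected and has a leg and a trivalent vertex. Let $d\ge2$ be its degree.

Choose a spanning tree on the trivalent vertices and add the first leg to it. Direct these edges toward the end of that leg. Put a *midpoint* on every other edge, including the other legs, and direct both halves away from the midpoint.

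Call the trivalent vertices and midpoints *gates*. Call the directed edges and half-edges *wires*. Each trivalent vertex has two incoming wires and one outgoing wire, so these vertices form a rooted binary tree.

1. Place clasps side by side, one for each midpoint. Name their arcs after the two wires leaving that midpoint.
2. Apply one permutation. Put first the arcs whose wires end at trivalent vertices, ordered and bracketed according to the binary tree. Follow them with the arcs corresponding to the remaining legs of $D$, in order.
3. Working from the leaves to the root, apply the commutator at each trivalent vertex. The result is a bottom tangle $T_D$ with one arc for each leg of $D$.
4. Join these arcs end to end, in order, by a planar tangle.

Let $K_D$ denote the resulting long knot, and also its closure.

### Emulators

A *marked graph* $Q$ is a nonempty finite connected simple graph with a possibly empty set of marked vertices.

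We say that $D$ *resolves* $Q$ if its trivalent vertices can be partitioned into nonempty sets $B_v$, indexed by the vertices of $Q$, such that:

- each $B_v$ spans a connected subgraph;
- some edge joins $B_v$ to $B_{v'}$ whenever $vv'$ is an edge of $Q$;
- $B_v$ carries a leg whenever $v$ is marked.

An *emulator* of $Q$ is a marked graph $\widetilde Q$ with a graph homomorphism to $Q$ such that every vertex over $v$ has a neighbor over each neighbor of $v$. Its marked vertices are those over marked vertices.

A diagram *contains* $\widetilde Q$ if one can obtain $\widetilde Q$, with one leg at each marked vertex, from its uni-trivalent graph by subdivisions, deletions, and contractions of edges disjoint from the skeleton.

**Proposition 5.** *We have $Z(K_D)=1\pm D+(\text{terms of degree}>d)$. In particular, $K_D$ has framing zero. If $D$ resolves $Q$, then $Z(K_D)-1$ is a series of diagrams each of which contains an emulator of $Q$.*

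*Proof.* Expand $\zeta(T_D)$ using the clasp formula and Lemmas 3 and 4. Each term is built from finitely many *pieces*, possibly with extra chords attached to edges. A piece is a connected term of $\Lambda_C$ at a midpoint, or of $\Lambda_Y$ at a trivalent vertex. The pieces satisfy:

> $(*)$ A piece has at least one leg for every wire at its gate. If the wire joins two gates, each such leg is glued to a piece at the other gate. Otherwise it is a leg of the whole term.

The only term with no pieces is $1$. By $(*)$ and the connectedness of $D$, any other term has a piece at every gate. It therefore has at least as many trivalent vertices as $D$, and at least as many legs.

If such a term has degree $d$, it has no extra chords, exactly one tripod at each trivalent gate, and only struts at the midpoints. Each midpoint is adjacent to a trivalent gate, so it has exactly one strut. Hence the part of $\zeta(T_D)-1$ of degree at most $d$ is $\pm D$.

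Step 4 turns the trivial bottom tangle into the trivial long knot. So $Z(K_D)-1$ is obtained from $\sigma(\zeta(T_D)-1)$ by joining the intervals and adding a fixed series of chord diagrams with constant term $1$. This proves the first assertion. The framing is zero because the degree one part vanishes.

Now suppose $D$ resolves $Q$. Add each midpoint to a set $B_v$ containing one of its neighbors. Each $B_v$ is then a set of gates connected by wires.

Fix a nonempty term of $\zeta(T_D)$. Delete its extra chords, and put a bivalent vertex on each strut piece. A *$v$-cluster* is a connected component of the graph formed by the pieces at gates of $B_v$ and the gluings among them.

By $(*)$, a $v$-cluster contains a piece at every gate of $B_v$. By $(*)$ again, it is joined to a $v'$-cluster for every neighbor $v'$ of $v$, and it has a leg if $v$ is marked.

Contract a spanning tree of each cluster. Keep one edge for each pair of adjacent clusters lying over an edge of $Q$, and one leg for each cluster over a marked vertex. Delete the other edges and legs. Any connected component of the result is an emulator of $Q$. Attaching the legs to the skeleton and adding chords preserves containment. ∎

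## 4. The genus bound

For a vertex of a marked graph, put
$$\kappa(v)=\begin{cases}\operatorname{val}(v)-3&\text{if $v$ is marked,}\\ \operatorname{val}(v)-4&\text{otherwise,}\end{cases}$$
where $\operatorname{val}$ denotes valence.

**Lemma 6.** *Let $Q$ be a triangle-free marked graph with all valences at least $2$. Suppose $Q$ is embedded in the interior of a compact connected surface $\Sigma$, together with one leg from each marked vertex to $\partial\Sigma$. Then*
$$-\chi(\Sigma)\ge\frac14\sum_v\kappa(v).$$
*If equality holds, every region obtained by cutting along $Q$ and its legs is a quadrilateral.*

*Proof.* Let $Q$ have $p$ vertices, $e$ edges and $\mu$ marked vertices. Let $X$ be the union of $Q$, its legs, and the boundary circles that meet a leg. Then $\chi(X)=p-e-\mu$. The regions have $2e+3\mu$ sides in total, and each region has at least one side.

A region with positive Euler characteristic is a disc. Its boundary is a closed walk in $X$ without backtracking. If this walk lies in $Q$, it has length at least $4$, since $Q$ is simple and triangle-free. Otherwise it contains a leg, a boundary arc, a leg and an edge of $Q$ in succession.

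So every region has Euler characteristic at most a quarter of its number of sides, with equality only for a quadrilateral. Therefore
$$\chi(\Sigma)\le p-e-\mu+\frac{2e+3\mu}{4}=-\frac14\sum_v\kappa(v).\qquad∎$$

**Proposition 7.** *Let $D$ resolve a triangle-free marked graph $Q$, and let $\Pi$ have $m$ components. Then $F_h(\Pi(K_D))=F_h(\Pi(U))$ in each of the following cases:*

- *(a) $\kappa(v)\ge0$ for all $v$, and $2h-2+m<\frac14\sum_v\kappa(v)$;*
- *(b) $\operatorname{val}(v)\ge4$ for all $v$, and $2h-2<\frac14\sum_v(\operatorname{val}(v)-4)$.*

*Proof.* The link $\Pi(K_D)$ is obtained by inserting a parallel of the long knot $K_D$, possibly with some strands reversed, into a fixed tangle. By (K1), (K2) and Proposition 5, the difference $Z(\Pi(K_D))-Z(\Pi(U))$ is a series of diagrams containing emulators of $Q$.

By Lemma 1, $H^c(\Pi(K_D))-H^c(\Pi(U))$ is then a series of multiples of monomials $t^f\hbar^{2h'-2+m}$. Here $h'$ is the genus of a connected surface $\Sigma$ with $m$ boundary circles in which such a diagram is embedded. Deletions and contractions can be performed inside $\Sigma$. So $\Sigma$ contains an emulator $\widetilde Q$ together with its legs.

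The graph $\widetilde Q$ is triangle-free because it maps to $Q$. The map is onto, and each vertex has valence at least that of its image.

In case (a), Lemma 6 gives
$$2h'-2+m\ge\frac14\sum_{\widetilde Q}\kappa\ge\frac14\sum_Q\kappa .$$
In case (b), forget the marks and legs and cap off $\Sigma$. Lemma 6 gives
$$2h'-2\ge\frac14\sum_Q(\operatorname{val}-4).$$
In both cases $h'>h$ for every term. The difference is therefore $O(\hbar^{2h+m})$, hence $O(z^{2h+m})$. ∎

## 5. Proof of Theorem A

Arrange four squares cyclically, and name the vertices of each $r_1,c_1,r_2,c_2$ in order. For $i=1,2$, join $c_i$ in each square to $r_i$ in the next. This gives a cubic graph $G$ with 16 vertices. Contracting the eight joining edges gives the complete bipartite graph $K_{4,4}$.

Subdivide one joining edge twice and attach a leg at each new vertex. With any vertex orientations, this is a diagram $D$ of degree 10 that resolves the unmarked graph $K_{4,4}$. Put $K=K_D$.

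The graph $K_{4,4}$ is triangle-free and 4-valent. By Proposition 7(b), $F_0(\Pi(K))=F_0(\Pi(U))$ for every $\Pi$. By (1), the coefficient of $z^{-m}$ in $H(L)$ is the product of the values of $F_0$ on the components of $L$. The two satellites have the same writhe, so $\Gamma(\Pi(K))=\Gamma(\Pi(U))$.

It remains to show that the $\mathfrak{sl}_2$ weight of $D$ is nonzero. Identify $\mathfrak{sl}_2$ with $\mathbb C^3$ under the cross product and use the standard bilinear form. Rescaling the form changes the weight by a nonzero factor.

Put $A_x=x\times(\cdot)$. From $A_xA_y=yx^{T}-\langle x,y\rangle I$ we get
$$\operatorname{tr}(A_{r_1}A_{c_1}A_{r_2}A_{c_2})=\langle r_1,c_1\rangle\langle r_2,c_2\rangle+\langle r_1,c_2\rangle\langle r_2,c_1\rangle .$$
So, up to sign, each square acts on $\mathbb C^3\otimes\mathbb C^3$ as $1+\tau$, where $\tau$ swaps the factors. The weight of $G$ is
$$\pm\operatorname{tr}\big((1+\tau)^4\big)=\pm2^4\cdot6=\pm96 .$$

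By Schur's lemma, $G$ cut along an edge acts on $\mathbb C^3$ as the scalar $\pm32$. The tensor defined by the two legs of $D$ is therefore
$$\pm32\operatorname{tr}(A_xA_y)=\mp64\langle x,y\rangle.$$
Thus the weight of $D$ is a nonzero multiple of the weight of a single chord, which is nonzero in the two-dimensional representation. By Proposition 5, the unreduced Jones polynomials of $K$ and $U$ differ at order $\hbar^{10}$. ∎

## 6. Proof of Theorem B

### The graph

Fix a large integer $\ell$. We define a closed oriented surface $S$ of genus $g$, cut into polygons, with $n$ faces designated as *holes*.

- If $g=1$, take the $\ell\times\ell$ square grid on the torus. If $g\ge2$, take its double cover branched at $2g-2$ vertices far from one another. In both cases, choose as holes $n$ squares far from one another.
- If $g=0$, take the $\ell\times\ell$ square grid on a cylinder and cap its ends with two $\ell$-gons. The holes are these two caps, together with $n-2$ squares far from the caps and from one another.

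Let $Q$ be the 1-skeleton, and mark the vertices of the holes. Then:

**(Q1)** $Q$ is simple and triangle-free, and every 4-cycle bounds a face. Indeed, a cycle of length at most 4 lies in a region isomorphic to part of the plane grid, or of its double cover branched at one vertex.

**(Q2)** The marked vertices induce exactly $n$ disjoint cycles, namely the boundaries of the holes.

**(Q3)** We have $\kappa\ge0$ and $\sum\kappa=4(2g-2+n)$. Each branch vertex and each square hole contributes $4$, and the two caps contribute $0$. If $g\ge1$, all valences are at least $4$ and $\sum(\operatorname{val}-4)=4(2g-2)$.

Remove a small open disc from each hole to obtain a surface $\Sigma_0$. Join each marked vertex by a leg to the boundary circle in its hole. Then expand each vertex into a trivalent tree inside $\Sigma_0$.

Place the legs of the resulting graph on an interval. First place those of the first boundary circle, in the order given by its orientation, then those of the second, and so on. This defines a diagram $D$ that resolves $Q$. Put $K=K_D$ and $d=\deg D$.

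### Parts 1 and 2

Part 1 follows from Proposition 7 and (Q3).

For part 2, apply (1) to $\Pi(K)$ and $\Pi(U)$. The factor for a block $B$ has order at least $|B|-2$ in $z$. By part 1, its values on the two satellites differ by $O(z^{|B|-2+2g})$. Since $\sum_{B\in\pi}(|B|-2)\ge-m$, we obtain
$$H(\Pi(K))-H(\Pi(U))=O(z^{2g-m}).$$
This is part 2.

### Part 3

By (K2) and Proposition 5,
$$Z(K^{(n)})-Z(U^{(n)})=\pm\sum_\varphi D_\varphi+(\text{terms of degree}>d),$$
where $\varphi$ distributes the legs of $D$ among the $n$ circles, keeping their order on each circle.

Put $\epsilon=2g-2+n$. By (K4), a diagram of degree $k$ contributes only monomials of total degree $k$ in $t$ and $\hbar$. Consider the coefficient of $t^{d-\epsilon}\hbar^\epsilon$ in $H^c(K^{(n)})-H^c(U^{(n)})$. Up to an overall sign, it is the signed count of pairs $(\varphi,s)$ whose surface $\Sigma$ is connected and has $-\chi(\Sigma)=\epsilon$. We determine these pairs.

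Given such a pair, contract the trees to obtain $Q$ and its legs inside $\Sigma$. Equality holds in Lemma 6, so all regions are quadrilaterals.

*Regions along the boundary.* Such a region has as sides a boundary arc, two legs and an edge of $Q$. Thus consecutive legs on a circle come from adjacent marked vertices. By (Q2), each circle receives legs from only one hole. There are $n$ circles and $n$ holes. So each circle receives exactly the legs of one hole, in their cyclic order or its reverse. The regions along that circle form a collar between it and the boundary of the hole.

*Other regions.* Each is bounded by a 4-cycle of $Q$, which by (Q1) bounds a face of $S$. Two regions cannot have the same boundary cycle, since together they would form a closed component of $\Sigma$. Nor can a region be bounded by the boundary of a hole. Together with the collar, it would form a component of $\Sigma$ missing the other vertices of $Q$. These regions therefore correspond injectively to the faces of $S$ that are not holes.

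The number of regions is a quarter of the total number of sides, both in $\Sigma$ and in $\Sigma_0$. So this correspondence is bijective. Hence there is a homeomorphism $\Sigma\to\Sigma_0$ that is the identity on $Q$ and its legs.

Each boundary circle has at least four legs. By the choice of $D$, their cyclic order in $\Sigma$ is the same as in $\Sigma_0$. So the homeomorphism preserves orientation. The cyclic order of the leaves of a tree in an oriented disc determines the cyclic order at each of its vertices. Thus $s$ is the state $s_0$ defined by $\Sigma_0$.

Conversely, each of the $n!$ bijections between holes and circles, together with $s_0$, gives $\Sigma_0$. All these pairs have the same sign, so the coefficient is $\pm n!\neq0$.

By part 1, the values $F_h$ agree for $h<g$. Hence $F_g(K^{(n)})\ne F_g(U^{(n)})$. ∎

## 7. Large $N$ amplitudes

In the HOMFLYPT skein of the solid torus, the $k$-th power sum is given by Aiston's formula [Mo]:
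$$p_k=\frac1{[k]}\sum_{i=0}^{k-1}\big(\text{closure of } b_1\cdots b_i\,b_{i+1}^{-1}\cdots b_{k-1}^{-1}\big),\qquad [k]=\frac{\sinh(k\hbar/2)}{\sinh(\hbar/2)}.$$
Here the $b_j$ are the standard generators of the $k$-strand braid group. Each summand is a one-component pattern.

Decorate the components of $K^{(m)}$ with $p_{k_1},\dots,p_{k_m}$ and extend $H^c$ multilinearly. Expanding at fixed $a$ defines the amplitudes:
$$H^c\big(K^{(m)};p_{k_1},\dots,p_{k_m}\big)=\sum_{h\ge0}W_{h,m}(K;k_1,\dots,k_m)\,\hbar^{2h-2+m}.$$
Up to standard normalizations, these are the coefficients of the logarithm of the Ooguri–Vafa partition function.

*Proof of Corollary C.* Each $[k]$ is an invertible even power series in $\hbar$. For fixed $m$, the values of $h$ in Theorem B(1) form an initial segment. Hence $K_{g,n}$ and $U$ have the same $W_{h,m}$ throughout that range, for all $k_1,\dots,k_m$. By Theorem B(3), their values of $W_{g,n}$ at $(1,\dots,1)$ differ. ∎

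**Scope.** The irreducible curve traced out by $W_{0,1}$ neither detects the unknot nor determines the Jones polynomial. So the expectation of [AV] fails for this definition of the mirror curve. The full augmentation variety, and the classical limit of the recursion for the colored HOMFLYPT polynomial, may have further components. We make no claim about their conjectured equality; see [WZ]. Our results also do not decide whether the full HOMFLYPT polynomial detects the unknot.
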